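\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Generating Function of Single Centered Black Hole Index:\\
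All CHL Models and the Absence of a Harmonic Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the duality invariant generating function of the single centered
index for any meromorphic Siegel modular form of degree two with poles on Humbert
surfaces. We give a necessary and sufficient condition for it to continue to the
Siegel upper half space with the wall crossing poles removed. The condition holds
in all $\IZ_N$ CHL models, where we also prove that the subtracted part is a
convergent sum over two centered states. This was previously known for $N\le3$.
Finally we show that the generating function is not the holomorphic part of any
smooth harmonic Siegel form of at most exponential growth, even for the Igusa cusp
form.
\end{abstract}

\section{Introduction and summary}

In a large class of four dimensional string theories with sixteen supercharges, the
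index of torsion one quarter BPS dyons is a Fourier coefficient of a meromorphic
Siegel modular form $Z$. For the heterotic string on $T^6$ we have $Z=1/\Phi_{10}$
\cite{DVV}, and for its $\IZ_N$ CHL orbifolds and their type II analogues we have
$Z=1/\Phi_k$ \cite{JS,DS,DJS,SenReview}. We denote the chemical potentials and the
charge bilinears by
\be
\Omega=X+iY=\begin{pmatrix}\tau&z\\ z&\sigma\end{pmatrix}\in\IH_2\,,\qquad
T=\begin{pmatrix}m&\ell/2\\ \ell/2&n\end{pmatrix},
\ee
and set $\ip{T}{\Omega}:=\Tr(T\Omega)$, $T[w]:=w^tTw$ and $\ex(x):=e^{2\pi ix}$.
The matrix $Y$ lies in the cone $\CP$ of positive definite matrices. The
\emph{tube} over $U\subset\CP$ is the set of $\Omega$ with $Y\in U$.

We shall consider all meromorphic functions $Z$ on $\IH_2$ with the following two
properties.
\begin{itemize}
\item[(A1)] $Z$ is periodic under a rank three lattice $\Lambda$ of rational
symmetric matrices. Also $Z(g\Omega g^t)=Z(\Omega)$ for $g$ in a finite index
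subgroup $G\subset \mathrm{SL}(2,\IZ)$ that preserves $\Lambda$.
\item[(A2)] The polar set of $Z$ is a union of Humbert surfaces
\be\label{ehumbert}
n_2(\tau\sigma-z^2)-m_1\tau+n_1\sigma+jz+m_2=0\,,\qquad m_1,m_2,n_1,n_2,j\in\IZ\,,
\ee
whose discriminants $\delta=j^2+4m_1n_1+4m_2n_2>0$ are bounded by some $\delta_0$.
\end{itemize}
Every Siegel modular form for a finite index subgroup of $\mathrm{Sp}(2,\IZ)$
satisfies (A1). A pole is called \emph{linear} if $n_2=0$ and \emph{quadratic}
otherwise. We define
\be
D:=\max\ \delta/(4n_2^2)\,,
\ee
the maximum being over the quadratic poles, with $D=0$ if there are none. In the
string theories mentioned above $D=1/4$.

Only the linear poles reach the region $\det Y>D$. Their images in $\CP$ are the
walls of marginal stability \cite{SenWalls}, and these divide $\CP$ into open convex
cones called chambers. For $T$ in the dual lattice $\Lambda^*$ and a chamber $\CC$,
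\be\label{ecoeff}
c(T;\CC):=\frac1{\mathrm{vol}(\Lambda)}\int_{\IR^3/\Lambda}d^3X\,
Z(\Omega)\,\ex(-\ip T\Omega)\,,\qquad Y\in\CC,\quad\det Y>D\,,
\ee
does not depend on $Y$. The index in this chamber is $(-1)^{\ell+1}c(T;\CC)$.

For $T\ge0$ an \emph{attractor chamber} \cite{CV} is a chamber whose closure, in the
space of real symmetric matrices, contains the adjugate $\adj T$. We let $c^*(T)$ be
the value of \eqref{ecoeff} in an attractor chamber. If several values occur we pick
one, using the same value along each $G$-orbit. Our results hold for every such
choice, and in the CHL models there is only one value. For $T\not\ge0$ we set
$c^*(T)=0$. The generating function of the single centered index is
\be\label{eF}
F(\Omega):=\sum_{T\in\Lambda^*}c^*(T)\,\ex(\ip T\Omega)\,.
\ee

This function was introduced for $Z=1/\Phi_{10}$ by Bhand, Sen and Singh \cite{BSS}.
They wrote down a series $S$ for the two centered states, based on bound state
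metamorphosis \cite{SenNeg,CLSS}, proved that it converges, and deduced that $F=Z-S$
is meromorphic on $\IH_2$ with only the quadratic poles. They left two questions
open: whether this extends to the other theories with sixteen supercharges, and
whether $F$ can be completed to a harmonic form for $\mathrm{Sp}(2,\IZ)$.
Singh \cite{Singh} proposed a series $S$ for the $\IZ_N$ models and proved its
convergence for $N=2,3$, leaving $N>3$ open.

We shall reverse the order of these arguments, and continue $F$ without using any
formula for the two centered states. The criterion turns out to be the following.
\begin{itemize}
\item[(A3)] In the Laurent expansion of $Z$ about each linear pole, the coefficients
of the singular terms are holomorphic on that surface.
\end{itemize}
The expansion is specified in Section \ref{scont}. Condition (A3) holds whenever the
polar surfaces are disjoint. Our results are as follows.
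\begin{enumerate}
\item In Theorem \ref{tconv} we show that $F$ converges for $\det Y>D$, assuming
only (A1) and (A2).
\item In Theorem \ref{tcont} we show that under (A3), $F$ continues meromorphically
to $\IH_2$. It retains the quadratic poles of $Z$ and has no other poles. The orders
and discriminants of the poles are arbitrary, and the bound $D$ is sharp.
\item In Theorem \ref{tconverse} we show that for modular $Z$, condition (A3) is
also necessary.
\item In Theorems \ref{tS} and \ref{tequal} we show that in the $\IZ_N$ models, for
every $N$, the two centered series converges in each chamber and equals $Z-F$. This
settles the cases left open in \cite{Singh}. For $N\ge5$ the series has to include
walls that are absent from the one proposed there.
\item In Theorem \ref{tnogo} and Corollary \ref{cnogo} we show that $F$ is not the
holomorphic part of a smooth eigenfunction of the Laplacian of at most exponential
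growth, for any weight and eigenvalue. Under this growth condition the second
question of \cite{BSS} has a negative answer.
\end{enumerate}

Several ingredients have antecedents. Separating a meromorphic form into a finite
and a polar part goes back, for Jacobi forms, to \cite{DMZ}; see \cite{BCP} for the
CHL models. Moving the contour so as to lower $\ip TY$ is the attractor flow of
\cite{CV2}, and our Lemma \ref{lfar} is a convexity argument in the spirit of
Bochner's tube theorem. The computation of negative discriminant indices by crossing
walls until the index vanishes is due to \cite{SenNeg}, and was developed in
\cite{CKMRW,CNR,LL}. The values of $T$ on Farey triangles, used in Section
\ref{sS}, form Conway's topograph \cite{Conway}.

The last result concerns completions that are smooth and obey a Laplace type
equation. It does not address mixed mock forms, or the vector valued forms with
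meromorphic singularities studied in \cite{Raum}.

\section{Analysis of the generating function $F(\Omega)$}\label{sF}

In this section we shall prove the following theorem.

\begin{thm}\label{tconv}
If $Z$ satisfies {\rm(A1)} and {\rm(A2)}, then \eqref{eF} converges absolutely and
uniformly on compact subsets of $\det Y>D$.
\end{thm}

\subsection{Poles, walls and Fourier series}

Let us write \eqref{ehumbert} as $n_2\det\Omega+\ip\alpha\Omega+m_2=0$, with $\alpha$
a half integral symmetric matrix. For $n_2\ne0$ this is
$\det(\Omega-X_0)=-\delta/4n_2^2$, where $X_0=-\adj\alpha/n_2$. The imaginary part of
the equation makes $X-X_0$ orthogonal to $Y$ for the Lorentzian form $\det$, and the
real part reads $\det(X-X_0)=\det Y-\delta/4n_2^2$. Since $\det$ is negative definite
on $Y^\perp$, the surface has a point over $Y$ exactly when
$\det Y\le\delta/4n_2^2$.

For $n_2=0$ the surface lies over the wall $\ip\alpha Y=0$, and
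$\delta=-4\det\alpha$. The same definiteness shows that only finitely many walls meet
a compact subset of $\CP$. We identify the rays of $\CP$ with the points $x+iy$ of
the hyperbolic plane through
\be\label{exy}
Y=\frac ty\begin{pmatrix}x^2+y^2&x\\ x&1\end{pmatrix},\qquad t=\sqrt{\det Y}\,.
\ee
A wall is then a vertical line, or a semicircle of radius $\sqrt\delta/2|m_1|$.
Fix any $y_0>\max(1,\sqrt{\delta_0})$. The $\mathrm{SL}(2,\IZ)$ images of
$\{y>y_0\}$ will be called horoballs. Their closures are disjoint, their complement
is compact modulo $G$, and a wall that meets a closed horoball ends at its cusp.

We shall use two elementary facts about Fourier series. First, the coefficients
$a(T)$ of a periodic function holomorphic on the tube over a connected open set $U$
obey Cauchy's estimate
\be\label{ecauchy}
|a(T)|\le C\,e^{2\pi\ip TY}\,,
\ee
with $C$ uniform for $Y$ in a compact subset of $U$. Conversely, suppose that
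\eqref{ecauchy} holds at each point of an open set $U$, with $C$ depending on the
point. Then $\sum_Ta(T)\ex(\ip T\Omega)$ converges absolutely and locally uniformly
on the tube over $U$. Indeed, applying the estimate at the vertices of a small cube
centered at $Y$ gains a factor $e^{-\epsilon|T|}$.

\subsection{Proof of Theorem \ref{tconv}}

Let $t_0:=\sqrt{\det Y_0}>\sqrt D$. It is enough to prove that
$|c^*(T)|\le Ce^{2\pi\ip T{Y_0}}$ for all nonzero $T\ge0$. Choose
$t\in(\sqrt D,t_0)$, and take $y_0$ so large that $Y_0$ lies in no horoball. Let
$\CK$ be the set of $Y$ with $\det Y=t^2$ that lie in no horoball.

Let $\CC$ be an attractor chamber of $T$. We claim that $\ip TY$ attains its minimum
on $\CK$ at a point $Y_T\in\overline\CC$. There are three cases.
\begin{itemize}
\item If $T>0$ and $\adj T$ lies in no horoball, we take $Y_T\propto\adj T$. This is
the minimum over all $Y$ of determinant $t^2$.
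\item If $T>0$ and $\adj T=(x_T,y_T)$ lies in a horoball, we move the cusp to
infinity. Then $\ip TY=tm\,[(x-x_T)^2+y^2+y_T^2]/y$, whose minimum in $y\le y_0$ is
at $(x_T,y_0)$. This point is in $\overline\CC$ because the walls are vertical for
$y\ge y_0$.
\item If $T$ has rank one, we move the rational cusp $\adj T$ to infinity. Then
$\ip TY=tn/y$ is minimal along the whole line $y=y_0$. The chamber contains
$Y+s\adj T$ for $Y\in\CC$ and $s>0$, so it enters the horoball and hence meets this
line.
\end{itemize}
Since $(t/t_0)Y_0\in\CK$, the claim gives
\be\label{emin}
(t_0/t)\,\ip T{Y_T}\le\ip T{Y_0}\,.
\ee

Write $\CK=G\cdot K$ with $K$ compact. Only finitely many chambers have a closure
meeting $K$. In each of them choose a matrix $E_\CC$ so small that
$E_\CC\le(t_0/t-1)Y$ for all $Y\in K$. Then $(K\cap\overline\CC)+E_\CC$ is a compact
subset of $\CC\cap\{\det Y>D\}$. By \eqref{ecauchy} there is a constant $C$ such that
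\be
|c(T;\CC)|\le C\,e^{2\pi\ip T{Y+E_\CC}}\le C\,e^{2\pi(t_0/t)\ip TY}
\qquad\text{for } T\ge0,\ Y\in K\cap\overline\CC\,.
\ee
By $G$-invariance this holds for all $\CC$ and all $Y\in\CK\cap\overline\CC$. Taking
$Y=Y_T$ and using \eqref{emin} completes the proof. \qed

\section{Analytic continuation of $F(\Omega)$}\label{scont}

Given a wall $\ip\alpha Y=0$, we write $\Omega=\Omega_\parallel+\zeta\,\alpha^{-1}/2$
with $\zeta=\ip\alpha\Omega$. A real change of basis turns $\Omega_\parallel$ and
$\zeta$ into $\diag(\tau,\sigma)$ and $z$. In particular
$\Omega_\parallel\in\IH\times\IH$ for every $\Omega\in\IH_2$. The poles over the wall
are at $\zeta=\zeta_j$ for a discrete periodic set of rational numbers $\zeta_j$, and
they have principal parts
\be\label{eprincipal}
\sum_{i\ge1}R_{j,i}(\Omega_\parallel)\,(\zeta-\zeta_j)^{-i}\,.
\ee
The $R_{j,i}$ are meromorphic, and (A3) says that they are holomorphic.

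\begin{thm}\label{tcont}
If $Z$ satisfies {\rm(A1)--(A3)}, then $F$ has a meromorphic continuation to $\IH_2$.
Its poles are the quadratic poles of $Z$, and $Z-F$ has only linear poles. The series
\eqref{eF} does not converge absolutely at any point with $\det Y<D$.
\end{thm}

\begin{thm}\label{tconverse}
Let $Z$ be a meromorphic modular form of integer weight for a finite index subgroup
$\Gamma\subset\mathrm{Sp}(2,\IZ)$, satisfying {\rm(A2)}. If $F$ has a meromorphic
continuation to $\IH_2$ such that $Z-F$ has only linear poles, then {\rm(A3)} holds.
\end{thm}

For example, Theorem \ref{tcont} applies to any holomorphic form divided by a power
of $\Phi_{10}$. Its conclusion fails for the inverse of Igusa's form $\chi_{35}$,
which vanishes on the intersecting surfaces $z=0$ and $\tau=\sigma$.

\subsection{Proof of Theorem \ref{tcont}}

For $\rho>0$ let $B_\rho\subset\CP$ be the cone of rays within hyperbolic distance
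$\rho$ of the identity matrix, and define
\be
U_\rho:=\mathrm{int}\,B_\rho\cap\{\det Y>D/\cosh^2\rho\}\,.
\ee
These sets are convex, increase with $\rho$ and exhaust $\CP$. We call a charge $T$
\emph{near} if $T>0$ and $\adj T\in B_{2\rho}$, and \emph{far} otherwise.

\begin{lemma}\label{lfar}
Let $a(T)$ be the Fourier coefficients of a periodic function holomorphic on the tube
over $\mathrm{int}\,B_{2\rho+1}\cap\{\det Y>D\}$. Then
$\sum_{T\ \mathrm{far}}a(T)\,\ex(\ip T\Omega)$ converges absolutely and locally
uniformly on the tube over $U_\rho$.
\end{lemma}

\begin{proof}
Let $Y_1\in U_\rho$ and $s:=\sqrt{\det Y_1}$. The estimate \eqref{ecauchy} holds
uniformly on the compact set $K:=B_{2\rho}\cap\{\det Y=s^2\cosh^2\rho\}$. It therefore
suffices to find, for each far $T$, a point $Y\in K$ with $\ip TY\le\ip T{Y_1}$.

If $\ip T{Y_1}\le0$ we take $Y=Y_1\cosh\rho$. Otherwise we use $\mathrm{SL}(2,\IR)$
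to arrange $Y_1=\diag(s,s)$ and $T=\diag(a,b)$, with $a\ge b$ and $a+b>0$. We must
have $b\le ae^{-2\rho}$, since otherwise $T$ would be positive with $\adj T$ within
distance $\rho$ of $Y_1$, and hence near. The point
$Y=s\cosh\rho\,\diag(e^{-\rho},e^{\rho})$ is at distance $\rho$ from $Y_1$, so it
lies in $K$, and
\be
\ip TY-\ip T{Y_1}=\frac s2\,(e^{2\rho}-1)\,(b-ae^{-2\rho})\le0\,.\qedhere
\ee
\end{proof}

For each wall $w$ let $P_w$ be the sum of the principal parts \eqref{eprincipal} over
$|\zeta_j|\le J$, in the limit $J\to\infty$. Since $\Lambda$ contains a multiple of
$\alpha^{-1}$, this is a finite combination of cotangents and their derivatives, with
coefficients $R_{j,i}$. A translation in $\Lambda$ permutes the principal parts, so
$P_w$ is $\Lambda$-periodic. By (A3) it is meromorphic on all of $\IH_2$, with poles
only over $w$.

Let $P$ be the sum of the $P_w$ over the finitely many walls that meet $B_{2\rho+1}$.
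By Theorem \ref{tconv}, $Z-P-F$ satisfies the hypothesis of Lemma \ref{lfar}. Thus
the far part of its Fourier series converges on the tube over $U_\rho$.

Now let $T$ be near, and let $\CC$ be the attractor chamber that defines $c^*(T)$.
This is one of the finitely many chambers that meet $\mathrm{int}\,B_{2\rho+1}$, and
we may compute the coefficient $a(T)$ of $Z-P-F$ there. The contributions of $Z$ and
$F$ cancel, so $-a(T)$ is the Fourier coefficient of $P$ in $\CC$. But $P$ is
holomorphic over the \emph{whole} cone $\CC$. Given any $Y\in\CP$ we can choose
$E\in\CC$ with $E\le Y$, and we get
\be
|a(T)|\le C\,e^{2\pi\ip TE}\le C\,e^{2\pi\ip TY}\,.
\ee
Hence the near part converges on all of $\IH_2$.

This shows that $Z-F$ continues to the tube over $U_\rho$ as the sum of $P$ and a
holomorphic function. By the identity theorem the continuations for different $\rho$
agree. Letting $\rho\to\infty$ we find that $Z-F$ is meromorphic on $\IH_2$, with
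only linear poles and with the same principal parts as $Z$ along them. The first two
assertions follow.

Finally, suppose that \eqref{eF} converges absolutely at $Y_1$ with $\det Y_1<D$.
Since only $T\ge0$ occur, it defines a holomorphic function on the tube over
$Y_1+\CP$, which must agree with the continuation of $F$. This tube contains points
of a quadratic pole with $\delta/4n_2^2=D$, and we have a contradiction. \qed

\subsection{Proof of Theorem \ref{tconverse}}

Let $L$ be a linear pole. We call a point of $L$ \emph{good} if near it $Z=Z_1+Z_2$,
where $Z_1$ has poles only on $L$ and $Z_2$ is meromorphic with no pole along $L$. A
point is good exactly when the coefficients in \eqref{eprincipal} are holomorphic
near it. The bad points therefore form a curve in $L$, possibly empty. The first
description shows that this curve is preserved by the stabilizer of $L$ in $\Gamma$.

Since $F$ is holomorphic for $\det Y>D$, it has no linear poles. The decomposition
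$Z=(Z-F)+F$ then shows that every bad point lies on a second linear pole. Thus the
bad curve is contained in a locally finite union of complex lines. If it is not
empty, it contains $L\cap L'$ for some linear pole $L'$.

Choose a rational symmetric $X_0$ such that, with $W=\Omega-X_0$, the surfaces $L$
and $L'$ are $\ip\alpha W=0$ and $\ip{\alpha'}W=0$. As $\alpha$ and $\alpha'$ are
independent, there is a rational symmetric $A$ with $\ip{\adj\alpha}A=0$ and
$a:=\ip{\adj\alpha'}A\ne0$. The map $W^{-1}\mapsto W^{-1}+A$ is symplectic, and its
matrix is the identity plus a term linear in $A$. After replacing $A$ by a multiple,
it lies in $\Gamma$. The identity $\ip\alpha W=\det W\,\ip{\adj\alpha}{W^{-1}}$ shows
that it preserves $L$ and maps $L\cap L'$ into the curve $\ip{\alpha'}W=a\det W$.

After a real unimodular change of basis we have $W=\diag(\xi_1,\xi_2)$ on $L$, with
$\xi_i\in\IH$, and $\ip{\alpha'}W=b_1\xi_1+b_2\xi_2$. Here $b_1b_2<0$ because
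$L\cap L'$ is not empty. The conic $a\xi_1\xi_2=b_1\xi_1+b_2\xi_2$ is then
irreducible. An open piece of it consists of bad points, but cannot lie in a locally
finite union of lines. Hence there are no bad points. \qed

\section{Construction of the generating function $\wt F(\Omega)$ in CHL models}
\label{sCHL}

We now turn to $Z=1/\Phi_k$ for the $\IZ_N$ orbifolds of \cite{DJS}, built on $K3$ or
$T^4$. We shall use the following known properties \cite{DS,DJS,SenReview}, in the
conventions of \cite{Singh}.
\begin{itemize}
\item[(C1)] $Z$ has periods $1,N,1$ in $\tau,\sigma,z$, and
$Z(g\Omega g^t)=Z(\Omega)$ for $g\in\Gamma_1(N)$.
\item[(C2)] The poles of $Z$ are double poles on the surfaces \eqref{ehumbert} with
$\delta=1$ and $N\,|\,m_1$.
\item[(C3)] $Z$ is invariant under the reflection in each wall.
\end{itemize}
We derive (C3) below from the evenness of $Z$ in $z$, which is manifest in the
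product formula for $\Phi_k$. For $N\ge5$, $\Phi_k$ also has poles, but these are
zeros of $Z$ and play no role. The proofs apply to any $N\ge1$ and any $Z$ with
properties (C1)--(C3).

On $z=0$, equation \eqref{ehumbert} becomes $(n_2\tau+n_1)\sigma=m_1\tau-m_2$. For
$\delta=1$ its determinant is $m_1n_1+m_2n_2=(1-j^2)/4\le0$, so it has no solution in
$\IH\times\IH$ unless it vanishes identically. Every linear pole is an image of $z=0$
under $\mathrm{SL}(2,\IZ)$ and an integer translation \cite[Lemma 5.1]{BSS}, and
these maps preserve $\delta$. Hence no other pole meets a linear pole, and (A3)
holds. Theorem \ref{tcont} therefore applies, with $D=1/4$. It remains to identify
$Z-F$.

\subsection{Frames and residues}

A \emph{frame} is a basis $\beta=(u,v)$ of $\IZ^2$ with $\det(u,v)=1$ and
$N\,|\,u_2v_2$. We identify $(u,v)$ with $(-u,-v)$. A frame defines coordinates
\be
\Omega=\tau_\beta\,uu^t+\sigma_\beta\,vv^t+z_\beta\,(uv^t+vu^t)\,,\qquad
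\ip T\Omega=p\,\tau_\beta+q\,\sigma_\beta+r\,z_\beta\,,
\ee
where $p=T[u]$, $q=T[v]$ and $r=2u^tTv$. If
$(u\ v)^{-1}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then
$z_\beta=ac\,\tau+bd\,\sigma+(ad+bc)z$ and $ac=-u_2v_2$. So the linear poles are the
surfaces $z_\beta\in\IZ$. The wall $\im z_\beta=0$ is spanned by $uu^t$ and $vv^t$.
It belongs to the two frames $(u,v)$ and $(-v,u)$, which have opposite $z_\beta$ and
$r$. We write $Z_\beta(\tau,\sigma,z)$ for $Z$ in the coordinates of $\beta$.

Define $h_u:=N/\gcd(N,u_2)$ and $h_v:=N/\gcd(N,v_2)$. Since $u_2$ and $v_2$ are
coprime,
\be
h_uh_v=N\,,\qquad h_v\,|\,u_2\,,\qquad h_u\,|\,v_2\,.
\ee
It follows that $Z_\beta$ has periods $h_u,h_v,1$, and that $p\in\IZ/h_u$,
$q\in\IZ/h_v$, $r\in\IZ$. It also follows that $(u+kv,v)$ is a frame if and only if
$h_v\,|\,k$. The matrix $1+h_v\,v\,(v_2,-v_1)$ lies in $\Gamma_1(N)$, fixes $v$ and
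sends $u$ to $u+h_vv$. Hence
\be\label{eshift}
Z_{(u+kv,\,v)}=Z_{(u,v)}\qquad\text{for } h_v\,|\,k\,.
\ee

The reflection $u\mapsto u$, $v\mapsto-v$ has the matrix
$\left(\begin{smallmatrix}j&*\\2u_2v_2&-j\end{smallmatrix}\right)$ with
$j=u_1v_2+u_2v_1$. Here $j\equiv1$ mod $2h_v$ and $j\equiv-1$ mod $2h_u$. The models
have $N\le8$, so $N$ divides $2h_u$ or $2h_v$. The reflection then lies in
$\pm\Gamma_1(N)\diag(1,-1)$, which proves (C3).

By (C3) there is no simple pole term, and near $z=0$
\be\label{eresidue}
Z_\beta=\frac{R_\beta(\tau,\sigma)}{(e^{\pi iz}-e^{-\pi iz})^2}+O(1)\,,\qquad
R_\beta(\tau,\sigma)=\sum_{p,q}R_\beta[p,q]\,\ex(p\tau+q\sigma)\,.
\ee
For the standard frame and its $\Gamma_1(N)$ images, $R_\beta$ is the product of two
half BPS partition functions, such as $\eta(\tau)^{-24}\eta(\sigma)^{-24}$ for $N=1$.
In general there are finitely many distinct $R_\beta$, all holomorphic on
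$\IH\times\IH$. Thus for every $\epsilon>0$
\be\label{eRbound}
|R_\beta[p,q]|\le C_\epsilon\,e^{\epsilon(p+q)}\,.
\ee

\begin{lemma}\label{lpolar}
$R_\beta[p,q]=0$ unless $p\ge-1/h_u$ and $q\ge-1/h_v$.
\end{lemma}

\begin{proof}
Put $h=h_v$. For $(\tau,z)$ in a compact set and $\im\sigma$ large, $Y$ lies in the
horoball at $vv^t$ and $\det Y>1/4$. The only poles of $Z_\beta$ there are at
$z\in\IZ+h\tau\IZ$. So the coefficient $\psi_q(\tau,z)$ of $\ex(q\sigma)$ in
$Z_\beta$ is meromorphic in $z$, with at most one double pole in each period cell.
By \eqref{eshift}, $Z_\beta$ is invariant under
$(\sigma,z)\mapsto(\sigma+h^2\tau+2hz,\,z+h\tau)$. This gives
\be
\psi_q(\tau,z+1)=\psi_q(\tau,z)\,,\qquad
\psi_q(\tau,z+h\tau)=\ex\big(-q(h^2\tau+2hz)\big)\,\psi_q(\tau,z)\,.
\ee
If $\psi_q(\tau,\cdot)$ is not identically zero, the argument principle shows, as for
Jacobi forms \cite{EZ}, that its zeros in a cell outnumber its poles by $2qh$. Hence
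$2qh\ge-2$. The bound on $p$ follows by using the frame $(-v,u)$.
\end{proof}

\subsection{The two centered series}

A \emph{splitting} of $T$ is a frame in which $r>0$, $p\ge-1/h_u$ and $q\ge-1/h_v$.
Each wall carries at most one splitting. If a splitting has $q<0$, that is
$q=-1/h_v$, we define
\be\label{emu}
\mu\beta:=(-v,\ u+rh_vv)\,.
\ee
Direct substitution shows that $\mu\beta$ is a splitting with values $(q,p,r)$. By
\eqref{eshift} it has the same weight $rR_\beta[p,q]$. The map $\mu$ is a bijection
from the splittings with $q<0$ to those with $p<0$. It is the metamorphosis of
\cite{SenNeg,CLSS}, and it groups the splittings of $T$ into classes $\fc$ of three
types:
\begin{enumerate}
\item \emph{singletons} $\{\beta\}$, with $p,q\ge0$;
\item \emph{pairs} $\{\beta,\mu\beta\}$, where $\beta$ has $q<0\le p$;
\item \emph{chains} $\{\mu^j\beta:j\in\IZ\}$, finite or infinite, with $p,q<0$.
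\end{enumerate}
We say that a class \emph{exists} at $Y$ if $\im z_\beta>0$ for all of its members.
With $H$ the Heaviside function, we define
\be\label{eS}
S(\Omega):=\sum_{T\in\Lambda^*}\ \sum_{\fc\text{ of }T}r\,R_\beta[p,q]\,
\bigg\{\prod_{\beta'\in\fc}H(\im z_{\beta'})\bigg\}\,\ex(\ip T\Omega)\,,\qquad
\wt F:=Z-S\,,
\ee
where $\beta$ is any member of $\fc$.

For $N=1$ the three types of class give the three sums in the series of \cite{BSS}.
The series of \cite{Singh} runs over the $\Gamma_1(N)$ images of $z=0$. These exhaust
the walls for $N\le4$, but not beyond. For instance, at $N=5$ there is a pole at
$10\tau+3\sigma+11z=0$. It comes from
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
=\left(\begin{smallmatrix}2&1\\5&3\end{smallmatrix}\right)$, neither row of which is
$(0,\pm1)$ mod $5$. The sum \eqref{eS} includes all such walls.

\section{Convergence and properties of $\wt F(\Omega)$}\label{sS}

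\begin{thm}\label{tS}
For every $N$, the series \eqref{eS} converges absolutely and uniformly on compact
subsets of the tube over each chamber.
\end{thm}

We denote its Fourier coefficients in the chamber $\CC$ by $c^{\rm two}(T;\CC)$.

\begin{thm}\label{tequal}
For $T\ge0$ all attractor chambers give the same value $c^*(T)$. For every $T$ and
every chamber $\CC$,
\be
c(T;\CC)=c^*(T)+c^{\rm two}(T;\CC)\,.
\ee
Consequently $\wt F=F$. In particular $\wt F$ extends to a single meromorphic
function on $\IH_2$, whose poles are the double poles of $Z$ with $n_2\ne0$.
\end{thm}

Both proofs rest on one lemma. If $w=xu+yv$, then $z_\beta(ww^t)=xy$. We call a
primitive vector $w$ \emph{allowed} for a class if $xy\ge0$ in every frame of the
class.

\begin{lemma}\label{lallowed}
Let $\fc$ be a class of splittings of $T$.
\begin{itemize}
\item[(a)] If $w$ is allowed, then $T[w]\ge-1$.
\item[(b)] The basis vectors of every member of $\fc$ are allowed.
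\end{itemize}
\end{lemma}

\begin{proof}
For a singleton, $T[w]=px^2+qy^2+rxy\ge0$, and (b) is clear.

By \eqref{emu}, the coordinates of $w$ in $\mu\beta$ are $(x',x)$ with $x'=rh_vx-y$.
For a pair we have
\be\label{epair}
T[w]=px^2+yx'/h_v\,.
\ee
If $x=0$, then $w=\pm v$ and $T[w]=-1/h_v$. Otherwise we may take $x>0$, and then
$y,x'\ge0$ and $T[w]\ge0$. The vectors $u$, $v$ and $u+rh_vv$ have
$(x',x,y)=(rh_v,1,0)$, $(-1,0,1)$ and $(0,1,rh_v)$, so they are allowed.

For a chain let $(x_{j+1},x_j)$ be the coordinates of $w$ in $\mu^j\beta$. Put
$\xi_j=x_j/\sqrt{h_u}$ for odd $j$ and $\xi_j=x_j/\sqrt{h_v}$ for even $j$. With
$\kappa:=r\sqrt N$ we get
\be
\xi_{j+1}+\xi_{j-1}=\kappa\,\xi_j\,,\qquad T[w]=\xi_{j+1}\xi_{j-1}-\xi_j^2\,.
\ee
If some $x_j$ vanishes, then $\pm w$ is a basis vector of a member of the chain, and
$T[w]$ is $-1/h_u$ or $-1/h_v$. Otherwise all $\xi_j$ have the same sign. They lie in
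a discrete set, so $|\xi_j|$ has a minimum, and evaluating $T[w]$ there gives
$T[w]\ge0$. This proves (a).

For (b) we may assume $\xi_0=0$ and $\xi_1>0$. If $\kappa\ge2$, the sequence is
increasing and $\xi_j$ has the sign of $j$. If $\kappa<2$, then $\kappa^2=1,2$ or
$3$, so $\kappa=2\cos(\pi/M)$ with $M=3,4$ or $6$. Then $\xi_j\propto\sin(j\pi/M)$,
which changes sign only by passing through zero. In both cases
$\xi_j\xi_{j+1}\ge0$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{tS}}

A \emph{Farey triangle} $\CT$ is the open cone spanned by $w_iw_i^t$, $i=1,2,3$, where
$w_1,w_2$ is a basis of $\IZ^2$ and $w_3=w_1+w_2$. These triangles and their edges
tile $\CP$, and every wall is an edge. For $N\ge4$ a chamber has infinitely many
walls, so we work on one triangle at a time.

Fix $\CT$ and suppose that a class of $T$ exists on $\CT$. Then the $w_i$ are allowed.
Put $A:=4+\sum_iT[w_i]$. By Lemma \ref{lallowed}(a), $A\ge1$ and
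$-1\le T[w_i]\le A$, so the entries of $T$ are $O(A)$. We claim that
\be\label{ecount}
p,q\le A\,,\qquad r=O(A)\,,\qquad
\#\{\text{classes of $T$ existing on }\CT\}=O(A^4)\,.
\ee

At least one $w_i$ has $x\ne0$, and at least one has $y\ne0$. The expressions for
$T[w]$ in the proof of Lemma \ref{lallowed} then give $p,q\le A$ for singletons and
pairs, and for chains this is trivial. The bound on $r$ follows from
$r^2=4pq-4\det T$.

A frame is determined by the coordinates of $w_1$ and $w_2$ in it. To count
singletons and pairs it is thus enough to show that these are $O(A)$. We choose the
sign of $w_i$ so that $x,y\ge0$. For a singleton, either $1\le xy\le A$, or
$\{x,y\}=\{0,1\}$ by primitivity. For a pair with $x=0$ we have $y=1$. For a pair
with $x>0$ we have $y+x'=rh_vx$ with $y,x'\ge0$. If $yx'=0$, primitivity gives $x=1$
and $y\le rN$. If $yx'\ne0$, then \eqref{epair} gives $y,x'\le NA$, and so
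$x\le2NA$.

For chains $pq=1/N$. Hence $r$ is fixed by $\det T$, and the number of choices of
$(p,q)$ is bounded. The frames with given $(p,q,r)$ differ by automorphs of this
binary form, and these make up a cyclic subgroup of $\mathrm{PSL}(2,\IZ)$. If it is
finite, its order is at most three. Otherwise let $\gamma$ be a generator. The map
$\mu^2$ acts on frames by the automorph
\be
\begin{pmatrix}-1&rh_u\\-rh_v&Nr^2-1\end{pmatrix}=\pm\gamma^k\,,\qquad k\ne0\,.
\ee
Since $|\Tr\gamma|\ge2$, the off-diagonal entries of $\gamma^k$ are those of $\gamma$
times an integer of modulus at least $|k|$. So $|k|\le rN$, and there are at most
$rN$ chains with these values. This proves \eqref{ecount}.

For $Y=\sum_iy_iw_iw_i^t\in\CT$ we have
$\ip TY\ge(A-1)\min_iy_i-\sum_iy_i$. There are $O(J^3)$ contributing charges with
$J\le A<J+1$. By \eqref{eRbound} and \eqref{ecount}, the sum of the absolute values
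of the terms of \eqref{eS} is at most
\be
C\sum_{J\ge1}J^8\,e^{2\epsilon J}\,e^{-2\pi J\min_iy_i}\,,
\ee
which is finite for small $\epsilon$, uniformly for $Y$ in a compact subset of $\CT$.

The Heaviside functions are constant in a chamber, so the sum of absolute values is a
convex function of $Y$ there. Each point of the chamber is interior to the convex
hull of finitely many points lying in open Farey triangles of that chamber. This
gives absolute and locally uniform convergence over the whole chamber. \qed

\subsection{Proof of Theorem \ref{tequal}}

We first compare the jumps of $c$ and $c^{\rm two}$ across a wall. Choose the frame
$\beta$ of the wall so that $r\ge0$. For $\pm\im z>0$ we have
$(e^{\pi iz}-e^{-\pi iz})^{-2}=\sum_{s>0}s\,\ex(\pm sz)$. Hence by \eqref{eresidue},
$c(T;\CC)$ increases by $rR_\beta[p,q]$ as we cross into $\im z_\beta>0$.

If $\beta$ is not a splitting, this jump vanishes by Lemma \ref{lpolar}, and
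$c^{\rm two}$ does not jump either. If $\beta$ is a splitting, let $\beta'$ be another
member of its class. By Lemma \ref{lallowed}(b), $z_{\beta'}$ is nonnegative on $uu^t$
and $vv^t$. It does not vanish on both, since the two walls are distinct. So all the
other Heaviside functions of the class equal one near the wall of $\beta$, and
$c^{\rm two}$ also increases by $rR_\beta[p,q]$. We conclude that
\be
\wt c(T):=c(T;\CC)-c^{\rm two}(T;\CC)
\ee
is independent of $\CC$.

Suppose $T\ge0$. For any splitting, $z_\beta(\adj T)=-r/2<0$. Thus no class exists in
an attractor chamber, and $c(T;\CC)=\wt c(T)$ in every such chamber.

Suppose $T\not\ge0$. Choose a primitive vector $w$ with $T[w]<0$ and complete it to a
basis $w,w'$. Let $\CT_k$ be the Farey triangle with vertices $w_1=w$, $w_2=w'+kw$ and
$w_3=w'+(k+1)w$. As $k\to\infty$, $T[w_2]$ and $T[w_3]$ tend to $-\infty$. By Lemma
\ref{lallowed}(a), $c^{\rm two}$ vanishes on $\CT_k$ for large $k$. We evaluate
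\eqref{ecoeff} at $Y_k=\sum_iw_iw_i^t$, which has determinant $3$. The $Y_k$ fall
into finitely many $\Gamma_1(N)$ orbits, so $|Z|$ is bounded on these contours
uniformly in $k$. Therefore
\be
|\wt c(T)|\le C\,e^{2\pi(T[w_1]+T[w_2]+T[w_3])}\longrightarrow0\,,
\ee
and $\wt c(T)=0$.

We have shown that $\wt c=c^*$. Hence $\wt F=F$ in each chamber for $\det Y>1/4$. By
Theorems \ref{tcont} and \ref{tS} and the identity theorem, the equality holds on the
whole tube over the chamber. \qed

\section{Absence of a harmonic completion}\label{snogo}

Let $\partial_{ab}:=\frac12(1+\delta_{ab})\,\partial/\partial\Omega_{ab}$. The
Laplacian of real weight $k$ is
\be
\Delta_k:=4\sum_{a,b,c,d}Y_{ac}Y_{bd}\,\partial_{ab}\bar\partial_{cd}
-2ik\sum_{a,b}Y_{ab}\,\bar\partial_{ab}\,.
\ee
It commutes with the weight $k$ action of the symplectic group and annihilates
holomorphic functions \cite{Maass}. We write the Fourier expansion of a smooth
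periodic function as $\Psi=\sum_Tc_\Psi(T;Y)\,\ex(\ip T\Omega)$.

For a harmonic weak Maass form in degree one, the holomorphic part is recovered by
sending the imaginary part to infinity in each coefficient. We shall require this
only for positive charges, and only along the attractor ray. We say that $\Psi$
\emph{completes} $F$ if
\be\label{ecomplete}
\lim_{t\to\infty}c_\Psi(T;tT^{-1})=c^*(T)\qquad\text{for all }T>0\,.
\ee
We say that $\Psi$ has \emph{at most exponential growth} if for each $\epsilon>0$
there are constants $C_\epsilon,A_\epsilon$ with
\be\label{egrowth}
\|\Psi(\Omega)\|\le C_\epsilon\,e^{A_\epsilon\Tr Y}\qquad\text{for }
Y\ge\epsilon\,\mathbf 1\,.
\ee
This is weaker than the moderate growth required of the harmonic Siegel--Maass forms
of \cite{BRR}.

\begin{thm}\label{tnogo}
Let $Z$ satisfy {\rm(A1)--(A3)} with $D>0$. Let $\Psi:\IH_2\to\mathbb C^d$ be smooth,
$\Lambda$-periodic and of at most exponential growth, with $\Delta_k\Psi=M\Psi$ for a
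constant matrix $M$. Then no component of $\Psi$ completes $F$.
\end{thm}

The case $d=1$ covers all eigenfunctions, and $d>1$ covers polyharmonic functions.
For the Igusa cusp form it suffices to assume regularity where the series \eqref{eF}
converges.

\begin{cor}\label{cnogo}
Let $Z=1/\Phi_{10}$, and let $\Psi$ transform with weight $k$ under
$\mathrm{Sp}(2,\IZ)$. Suppose that $\Psi$ is a smooth eigenfunction of $\Delta_k$ for
$\det Y>1/4$, and is $O(e^{A\Tr Y})$ on Siegel's fundamental domain for some $A$.
Then $\Psi$ does not complete $F$.
\end{cor}

The reason is that a harmonic function cannot have a holomorphic part with
exponentially growing coefficients. Let $\lambda(T)$ be the smaller eigenvalue of $T$.

\begin{prop}\label{psubexp}
Let $\Psi$ be as in Theorem \ref{tnogo}. For each $\epsilon>0$ there are
$C,\lambda_0>0$ such that
\be
\|c_\Psi(T;tT^{-1})\|\le C\,e^{10\pi\epsilon\Tr T}\qquad
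\text{for }\lambda(T)\ge\lambda_0,\quad t\ge\epsilon\Tr T\,.
\ee
\end{prop}

\subsection{Proof of Proposition \ref{psubexp}}

We shall use a Phragm\'en--Lindel\"of argument. Put $W:=2\pi T^{1/2}YT^{1/2}$, and
regard $c:=c_\Psi(T;Y)$ as a function of $W$. With
$\nabla_{ab}:=\frac12(1+\delta_{ab})\,\partial/\partial W_{ab}$, the equation for
$\Psi$ becomes
\be\label{eL}
\CL c=Mc\,,\qquad
\CL:=\sum_{a,b,c,d}W_{ac}W_{bd}\nabla_{ab}\nabla_{cd}+k\Tr(W\nabla)-2\Tr(W^2\nabla)\,.
\ee
The operator $\CL$ is real, elliptic and independent of $T$. Let $y_1\ge y_2$ be the
eigenvalues of $W$, let $a:=\|M\|$, and define
\be
\omega:=y_1+y_2=2\pi\ip TY\,,\qquad \vartheta:=\frac{(y_1-y_2)^2}{\omega^2}\in[0,1)\,,
\qquad\psi:=\frac54\,\omega\vartheta\,,
\ee
\be
V_1:=e^{-(a+1)/\omega}\,,\qquad V_2:=\omega^{-2}e^{\psi}\,,\qquad
V_3:=e^{3\omega/2}\,.
\ee
These are smooth functions of $W$.

\begin{lemma}\label{lbarrier}
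There is an $\omega_0\ge1$, depending only on $k$ and $a$, such that
$(\CL+a)(V_1+V_2)<0$ and $(\CL+a)V_3<0$ for $\omega\ge\omega_0$.
\end{lemma}

\begin{proof}
For a function of $\omega$ alone, $\CL f=\Tr(W^2)(f''-2f')+k\omega f'$, and
$\omega^2/2\le\Tr W^2\le\omega^2$. Hence
\be
\CL V_1\le\big(-a-1+O(\omega^{-1})\big)V_1\,,\qquad
\CL V_3\le\big(-\tfrac38\,\omega^2+O(\omega)\big)V_3\,.
\ee
This proves the second assertion, and gives $(\CL+a)V_1\le-1/2$ for large $\omega$.

The function $\psi$ is homogeneous of degree one in $W$, and is rational with
denominator $\Tr W$. The first two terms of $\CL$ preserve the degree. Writing
$\psi_i=\partial\psi/\partial y_i$, we therefore have for $\omega\ge1$
\be
\CL V_2=\Big(\sum_iy_i^2(\psi_i^2-2\psi_i)+O(\omega)\Big)V_2\,.
\ee
Differentiation gives
\be
\sum_iy_i^2\psi_i=\frac{\omega\psi}2\,(3-\vartheta)\,,\qquad
\sum_iy_i^2\psi_i^2=\frac{\omega\psi}2\cdot\frac54\,(4-3\vartheta+\vartheta^2)\,,
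\ee
so that
\be
\sum_iy_i^2(\psi_i^2-2\psi_i)
=\frac{\omega\psi}2\Big(-1-\frac74\vartheta+\frac54\vartheta^2\Big)
\le-\frac{\omega\psi}2\,.
\ee
Thus $(\CL+a)V_2\le\omega^{-1}e^\psi(C_1-\psi/2)\le C_2/\omega$, with constants that
depend only on $k$ and $a$. Adding the bound for $V_1$ proves the lemma.
\end{proof}

Put $\varrho:=2\pi\epsilon\Tr T$, and consider the region $y_2\ge\varrho$. We choose
$\lambda_0\ge4A_\epsilon/\pi$ so large that $2\varrho\ge\omega_0$ whenever
$\lambda(T)\ge\lambda_0$. In this region $Y\ge\epsilon(\Tr T)\,T^{-1}\ge\epsilon\mathbf1$
and $\omega\ge2\pi\lambda(T)\Tr Y$. So \eqref{egrowth} gives
\be
\|c\|\le C_\epsilon\,e^{A_\epsilon\Tr Y+\omega}\le C_\epsilon\,e^{9\omega/8}\,.
\ee
On the boundary $y_2=\varrho$ we have
$\psi=\frac54(\omega-2\varrho)^2/\omega\ge\frac54\omega-5\varrho$. Hence
$\|c\|\le C'e^{5\varrho}V_2$ there, with $C'$ independent of $T$.

For $\eta>0$ let $U:=C'e^{5\varrho}(V_1+V_2)+\eta V_3$. The ratio $\|c\|/U$ is at most
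one on the boundary, and it tends to zero as $\omega\to\infty$. If it exceeded one
anywhere, it would attain a maximum $\nu>1$ at an interior point $W_0$. Let $\hat c$
be the unit vector along $c(W_0)$ and put $\phi:=\mathrm{Re}\,(\hat c^\dagger c)$.
Then $\phi-\nu U$ has the local maximum zero at $W_0$. By ellipticity and Lemma
\ref{lbarrier}, at this point
\be
\CL\phi\le\nu\,\CL U<-a\,\nu U\,.
\ee
On the other hand \eqref{eL} gives $\CL\phi\ge-a\|c\|=-a\,\nu U$ there. This
contradiction shows that $\|c\|\le U$ throughout the region.

We now let $\eta\to0$. The point $Y=tT^{-1}$ corresponds to $W=2\pi t\,\mathbf 1$,
which lies in the region for $t\ge\epsilon\Tr T$. There $\psi=0$ and $V_1+V_2\le2$.
Hence $\|c\|\le2C'e^{5\varrho}$, as required. \qed

\subsection{Proofs of Theorem \ref{tnogo} and Corollary \ref{cnogo}}

Suppose that a component of $\Psi$ completes $F$. Take $\rho=1$ in Section
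\ref{scont}, and choose $s>0$ with $D/\cosh^21<s^2<D$. By Theorem \ref{tconv} and Lemma
\ref{lfar}, the far part of \eqref{eF} converges absolutely at $Y=s\mathbf1$.

The two eigenvalues of a near charge have ratio at most $e^4$. So all but finitely
many near charges satisfy $\lambda(T)\ge\lambda_0$. For these, \eqref{ecomplete} and
Proposition \ref{psubexp} with $\epsilon=s/10$ give
\be
|c^*(T)|\,e^{-2\pi s\Tr T}\le C\,e^{-\pi s\Tr T}\,.
\ee
Hence the near part also converges absolutely at $Y=s\mathbf1$. Since $s^2<D$, this
contradicts Theorem \ref{tcont}, and Theorem \ref{tnogo} is proved.

For the corollary, recall that every $\Omega$ is equivalent to a point $\Omega'$ of
Siegel's fundamental domain, where $\sqrt3/2\le Y'_{11}\le Y'_{22}$ and
$\det Y'\ge\frac34Y'_{11}Y'_{22}\ge\frac9{16}$ \cite{Klingen}. Since $9/16>1/4$,
modularity makes $\Psi$ a smooth eigenfunction on all of $\IH_2$.

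It remains to check \eqref{egrowth}. The minimum of $Y[u]+Y^{-1}[Xu+v]$ over nonzero
$(u,v)\in\IZ^2\times\IZ^2$ is invariant under $\mathrm{Sp}(2,\IZ)$. For
$Y\ge\epsilon\mathbf1$ it is at least $\min(\epsilon,1/\Tr Y)$. At $\Omega'$ it is at
most $Y'_{11}/\det Y'\le8/(3\Tr Y')$. Therefore
$\Tr Y'\le\frac83\max(1/\epsilon,\Tr Y)$. As
$|\Psi(\Omega)|=(\det Y'/\det Y)^{k/2}\,|\Psi(\Omega')|$, the bound \eqref{egrowth}
follows, and Theorem \ref{tnogo} applies. \qed

\end{document}
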